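\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{2D spin-orbit coupling with an unbounded topological gap for quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological gaps of known static optical lattices for two-level atoms are at most of the order of the recoil energy $E_{\rm r}$, however strong the light. We show that this limit can be removed within the two-beam, phase-stable optical Raman lattice for two-dimensional (2D) spin-orbit (SO) coupling. When each standing wave confines only one spin state, the atoms move along crossed wires and flip spin at the crossings. We prove, for the full continuum Hamiltonian at large lattice depth $V$, that a Fermi gas in this lattice forms a Chern insulator with Chern number $\pm1$ and a bulk gap proportional to $V^{1/4}E_{\rm r}^{3/4}$. The coefficient is found explicitly to leading order in the Raman coupling. The gap and the topological range of the Raman detuning both grow without bound, and the gap is linear in the atomic density, the fastest growth that sum rules allow.
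\end{abstract}
\maketitle

Synthetic SO coupling gives neutral atoms access to topological phases of matter. Raman transitions first produced it in 1D~\cite{Lin} and then in 2D~\cite{Huang,Wu}, in the latter case also with Chern bands in an optical Raman lattice~\cite{Wu,LiuLawNg}. Sun \emph{et al.}~\cite{Sun}, following the proposal of Ref.~\cite{Wang}, built such a lattice from two retro-reflected beams that need no phase lock. They obtained a long-lived gas and a lowest band that stays topological over a wide range of lattice depths and Raman couplings. Raman lattices have since been extended to Weyl bands and to fermions~\cite{Weyl,Liang,Review}.

The protection of a Chern insulator is set by its bulk gap $\Delta$, and stronger light does not make this gap large. Onishi and Fu~\cite{OnishiFu} showed that particles of mass $m$ and density $\varrho$ with Chern number $\mathcal C\neq0$ obey $\Delta\le2\pi\hbar^2\varrho/(m|\mathcal C|)$. For $N$ filled bands in a cell of area $(\lambda/2)^2$, with $\lambda$ the wavelength, this is
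\begin{equation}
\Delta\le\frac{4N}{\pi|\mathcal C|}E_{\rm r}.
\label{OF}
\end{equation}
The lowest band of Ref.~\cite{Sun} thus has a topological gap of at most $1.28E_{\rm r}$ for all parameters. Two-level optical flux lattices~\cite{Cooper} are limited to the same scale. So are the recent dark-state lattices~\cite{ND,SC,Burba}, whose bands are very flat; the level spacing in Ref.~\cite{ND} is about $(2/\pi)E_{\rm r}$. The known routes to larger scales use more internal states~\cite{CD} or a time-periodic drive~\cite{NGCD}. Equation~(\ref{OF}) leaves room for a large gap at large $N$, but to our knowledge no static two-level lattice has been shown to use it.

In this Letter, we give such a lattice. It keeps the beam geometry and the Raman potentials of Ref.~\cite{Sun}, and makes the confining lattice spin selective. We prove that it has a Chern gap exceeding any given multiple of $E_{\rm r}$ once the lattice is deep enough. The proof includes all bands and uses no tight-binding or adiabatic approximation. The scheme is a wire network, and it owes that picture to network models of the Hall effect~\cite{CC,SK}, to quantum graphs with oriented vertices, whose gaps can grow with energy~\cite{ET,BET}, and to crossed-wire models with interactions~\cite{MKL,Hsu}. In the oriented networks the chiral junction is postulated. Here it is derived from the light field.

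We use units with $\hbar=2m=2\pi/\lambda=1$, so that $E_{\rm r}=1$. The bias field is along $z$. As in Refs.~\cite{Sun,Wang}, quarter-wave plates put the two polarization components of each retro-reflected beam in spatial quadrature:
\begin{align*}
\bm E_x&=\hat{\bm y}E_{xy}\sin x+\hat{\bm z}E_{xz}\cos x,\\
\bm E_y&=\hat{\bm z}E_{yz}\sin y+\hat{\bm x}E_{yx}\cos y .
\end{align*}
The new requirement is that $\bm E_y$ address only $|\!\up\rangle$ and $\bm E_x$ only $|\!\dn\rangle$. This holds, for example, when the splitting of the two states is much larger than the single-photon detunings.

Let the two states have magnetic quantum numbers $m_F$ and $m_F+1$. The two components of one beam then reach different excited sublevels, so their light shifts add. The two sine components share the excited sublevel $m_F$, and the two cosine components share $m_F+1$. For blue detuning and equal lattice depths, eliminating the excited levels gives
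\begin{align}
H&=-\nabla^2+\begin{pmatrix}V\sin^2y+\delta/2&w\\ w^*&V\sin^2x-\delta/2\end{pmatrix},\label{H}\\
w&=\Omega_1\cos x\cos y+e^{i\varphi}\Omega_2\sin x\sin y ,\nonumber
\end{align}
where $\delta$ is the two-photon detuning and a constant has been dropped. Up to a shift of the origin, $w$ is the Raman potential of Ref.~\cite{Sun}, and $\varphi$ is set by retarding one polarization component. For dominant sine components, $(\Omega_2/V)^2$ is the fraction of the $\dn$ lattice that comes from the shared sublevel. It is small when the unshared sublevel $m_F+2$ dominates.

A change of either laser phase only rotates the spin about $z$, and a displacement of either mirror only translates the whole potential. No phase lock is therefore needed. The Hamiltonian is inversion symmetric. For $\varphi=\pm\pi/2$ and $\delta=0$ it is also invariant under a $C_4$ rotation combined with a spin flip. Translations by $\pi$ combined with $\sigma_z$ commute with $H$, and we count bands in this $\pi\times\pi$ cell.

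{\it Topological gap.}
We parametrize the couplings as
\begin{equation}
V=\frac{\kappa^4}{1-b^2},\quad\Omega_1=\eps\kappa^2,\quad\Omega_2=bV,\quad b=\mu\eps^2,
\label{param}
\end{equation}
and let $n$ be the integer nearest to $\kappa$. We also define $a=4/(e\sqrt\pi)$, $D=\int_0^1e^{\theta^2-1}d\theta$ and
\begin{equation}
\gamma=2aD+a\int_0^\infty\Big[1-\frac{e^{1-\coth\theta}}{\sqrt{1-e^{-4\theta}}}\Big]\frac{e^{\theta}\,d\theta}{\sqrt{1+\theta}} .
\label{gamma}
\end{equation}
The Supplementary Materials (SM) show that $a<\gamma<4a$, where $a\approx0.83$.

\medskip\noindent
{\bf Theorem.} {\it Fix $\varphi$ with $\sin\varphi\ne0$, and fix $\mu\ge4/|\sin\varphi|$. There are constants $\eps_0,K>0$ such that the following holds for every $0<\eps<\eps_0$ and all $\kappa\ge\kappa_0(\eps)$.

(i) At $\delta=0$ the lowest $2n$ bands of $H$ are separated from all others by a bulk gap $\Delta$ with
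\begin{equation}
|\Delta/\kappa-\gamma\eps^2|\le K\eps^3 .
\label{gap}
\end{equation}

(ii) Their total Chern number is $\pm1$, and it changes sign with $\sin\varphi$.

(iii) For $|\delta|<\Delta$ the gap is at least $\Delta-|\delta|$ and the Chern number is unchanged.}
\medskip

At fixed small $\eps$, the gap is therefore
\[
\Delta=[\gamma\eps^2+O(\eps^3)]\,V^{1/4}E_{\rm r}^{3/4}.
\]
This is the full indirect gap. Since $N=2n$, it is a fixed fraction of the bound~(\ref{OF}) as $V\to\infty$. Growth of the filling is necessary for an unbounded gap, and the linear dependence on $N$ cannot be improved.

{\it Scattering at the crossings.}
Spin $\up$ moves freely along wires parallel to $x$, and spin $\dn$ along wires parallel to $y$. The wires have width $1/\kappa$ and transverse level spacing $2\kappa^2$, so at momentum $n\approx\kappa$ only one transverse mode propagates. The Raman coupling has size $\eps\kappa^2$ and acts on a fraction $1/\kappa$ of each wire. Its matrix elements are thus proportional to $\kappa$, as is the spacing of the Bragg energies of a wire. This is why the gap grows.

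We write the quasimomentum as $k_{x,y}=n+v_{x,y}/2$ with $|v_{x,y}|\le2$. Near the $n$th Bragg energy each wire has a cosine and a sine standing wave, denoted $c$ and $s$. The coupling $\Omega_1$ connects the two cosine waves, and $\Omega_2$ connects the two sine waves. A virtual spin flip into the crossing wire and back splits $c$ from $s$. In the basis $(c\!\up,s\!\up,s\!\dn,c\!\dn)$ and in units of $\kappa$, these processes give the case $\tau=1$ of
\begin{equation}
F_\tau=\begin{pmatrix}
M&-iv_x&0&\tau\alpha\\
iv_x&-M&\tau\beta e^{i\varphi}&0\\
0&\tau\beta e^{-i\varphi}&-M&iv_y\\
\tau\alpha&0&-iv_y&M
\end{pmatrix},
\label{F}
\end{equation}
with $\alpha=a\eps$, $\beta=a\mu\eps^2$ and $M=\gamma\eps^2/2$. The parameter $\tau\in[0,1]$ will serve to compute the Chern number.

The following precise statement is proved in the SM. Let $\delta=0$ and $\mathcal E=\kappa^2+n^2+\kappa(z_0+t)$, where $z_0=O(\eps^2)$ is a constant and $|t|\le2M$. At each $\bm k$ there is a Hermitian matrix
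\begin{equation}
F=F_1-t+O(\eps^3),
\label{red}
\end{equation}
with an error uniform in $\bm k$, $t$ and $\kappa\ge\kappa_0$. It is singular exactly when $\mathcal E$ is a Bloch level. The number of levels below $\mathcal E$ is $2n-2$ plus the number of negative eigenvalues of $F$.

Expanding the determinant gives
\begin{align*}
\det(F_\tau-t)={}&[\tau^2\alpha^2-(M-t)^2][\tau^2\beta^2-(M+t)^2]\\
&+(M^2-t^2)(v_x^2+v_y^2)\\
&+v_x^2v_y^2-2\tau^2\alpha\beta v_xv_y\cos\varphi .
\end{align*}
The last line is at least $-\tau^4\alpha^2\beta^2\cos^2\varphi$. For $|t|<M$ it follows that
\begin{align}
\det(F_\tau-t)\ge{}&\tau^4\alpha^2\beta^2\sin^2\varphi-4\tau^2M^2(\alpha^2+\beta^2)\nonumber\\
&+(M^2-t^2)(v_x^2+v_y^2).
\label{det}
\end{align}
At $\tau=1$ the first line is positive for small $\eps$, because $4M^2/\beta^2\le(\gamma/4a)^2\sin^2\varphi$ with $\gamma<4a$, while $4M^2/\alpha^2=O(\eps^2)$. Hence $F_1$ has no eigenvalue in $(-M,M)$ anywhere in the Brillouin zone.

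Consider next the box $\mathcal B=\{|v_{x,y}|\le2,\ 0\le\tau\le1\}$. On its sides, Eq.~(\ref{det}) gives $\det(F_\tau-t)\ge M^2[3-4(\alpha^2+\beta^2)]>0$ for $|t|\le M/2$. On its bottom the eigenvalues are $\pm(M^2+v_{x,y}^2)^{1/2}$. So on the whole connected surface $\partial\mathcal B$, the matrix $F_\tau$ has two eigenvalues below $-M/2$ and two above $M/2$. By Eq.~(\ref{red}), $H$ has exactly $2n$ bands below a gap of at least $\kappa[2M-O(\eps^3)]$.

For the matching upper bound take $(v_x,v_y)=(0,2)$. The inverse of the $\dn$ block is then $O(1)$, with diagonal entries $O(\eps^2)$. Eliminating this block changes the $\up$ block ${\rm diag}(M,-M)$ by $O(\eps^3)$. Thus $F_1$ has eigenvalues $\pm M+O(\eps^3)$, and the level count changes at both values of $t$. This proves (i).

{\it Topological region.}
We show in the SM that the Chern number of the filled bands equals, up to orientation, that of the two lower eigenvectors of $F_\tau$ over $\partial\mathcal B$. It is therefore the total charge of the points in $\mathcal B$ where the second and third eigenvalues meet. There are no such points at $\tau=0$.

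For $\tau>0$, the matrix~(\ref{F}) describes a ring of four sites. If exactly one of $v_x,v_y$ vanishes, the ring is an open chain with nonzero links, and its spectrum is simple. If neither vanishes, a double eigenvalue $t$ would make the minor of $F_\tau-t$ without row 4 and column 1 vanish. This minor is
\[
\tau\beta e^{i\varphi}v_xv_y+\tau\alpha[(M+t)^2-\tau^2\beta^2],
\]
and its imaginary part is not zero.

Only the line $v_x=v_y=0$ remains. There the eigenvalues are $M\pm\tau\alpha$ and $-M\pm\tau\beta$, and the middle two meet once, at $\tau=2M/(\alpha+\beta)<1$. The crossing states are $(|c\!\up\rangle-|c\!\dn\rangle)/\sqrt2$ and $(|s\!\up\rangle+e^{-i\varphi}|s\!\dn\rangle)/\sqrt2$. Their splitting is $2M-\tau(\alpha+\beta)$, and their coupling is
\begin{equation}
-\tfrac i2\,(v_x-e^{-i\varphi}v_y).
\end{equation}
This is a 2D SO coupling of Dirac type. The Jacobian of splitting and coupling with respect to $(v_x,v_y,\tau)$ is a nonzero multiple of $\sin\varphi$. The crossing thus has charge $\pm1$, with a sign that follows $\sin\varphi$. This proves (ii).

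The detuning is a perturbation of norm $|\delta|/2$, so it moves each band edge by at most this amount. This proves (iii). In Ref.~\cite{Sun} the gap closes and the Chern number changes sign at $\delta=0$. Here two-photon resonance lies at the center of a single topological interval, whose width grows at least as $V^{1/4}$. Likewise, any static perturbation of norm less than $\Delta/2$ leaves the gap open. This covers field inhomogeneity, disorder and a residual lattice on the wrong spin state.

The theorem is asymptotic. We have not estimated $\eps_0$ or $\kappa_0$, and we do not claim a gap at any particular laser power. It concerns noninteracting fermions at filling $2n$, where the Fermi energy grows as $V^{1/2}$. At fixed single-photon detuning the photon scattering rate follows the mean light shift, which is also of order $V^{1/2}$. The gain is thus in the absolute gap and in the tolerance to static errors, and no gain in lifetime is claimed.

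In conclusion, making the lattice of a two-beam Raman scheme spin selective yields a Chern insulator whose gap is not limited by the recoil energy. Two internal states and static light are enough, and the immunity to laser phase noise is kept. Natural next steps are to optimize the crossings beyond weak coupling, and to choose a species and transition for which the gap exceeds $E_{\rm r}$ at moderate depth.

\begin{thebibliography}{99}
\bibitem{Lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature {\bf 471}, 83 (2011).
\bibitem{Huang} L. Huang \emph{et al.}, Nat. Phys. {\bf 12}, 540 (2016).
\bibitem{Wu} Z. Wu \emph{et al.}, Science {\bf 354}, 83 (2016).
\bibitem{LiuLawNg} X.-J. Liu, K. T. Law, and T. K. Ng, Phys. Rev. Lett. {\bf 112}, 086401 (2014).
\bibitem{Sun} W. Sun \emph{et al.}, Phys. Rev. Lett. {\bf 121}, 150401 (2018); arXiv:1710.00717.
\bibitem{Wang} B.-Z. Wang \emph{et al.}, Phys. Rev. A {\bf 97}, 011605(R) (2018).
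\bibitem{Weyl} Z.-Y. Wang \emph{et al.}, Science {\bf 372}, 271 (2021).
\bibitem{Liang} M.-C. Liang \emph{et al.}, Phys. Rev. Research {\bf 5}, L012006 (2023).
\bibitem{Review} B.-B. Wang, X.-D. Lin, J. Zhang, and L. Zhang, arXiv:2606.16598.
\bibitem{OnishiFu} Y. Onishi and L. Fu, Phys. Rev. X {\bf 14}, 011052 (2024).
\bibitem{Cooper} N. R. Cooper, Phys. Rev. Lett. {\bf 106}, 175301 (2011).
\bibitem{ND} S. Nascimbene and J. Dalibard, arXiv:2412.15038.
\bibitem{SC} O. E. Sommer and N. R. Cooper, arXiv:2509.01481.
\bibitem{Burba} D. Burba, D. Borodinas, and G. Juzeli\=unas, arXiv:2606.00207.
\bibitem{CD} N. R. Cooper and J. Dalibard, EPL {\bf 95}, 66004 (2011); Phys. Rev. Lett. {\bf 110}, 185301 (2013).
\bibitem{NGCD} S. Nascimbene, N. Goldman, N. R. Cooper, and J. Dalibard, Phys. Rev. Lett. {\bf 115}, 140401 (2015).
\bibitem{CC} J. T. Chalker and P. D. Coddington, J. Phys. C {\bf 21}, 2665 (1988).
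\bibitem{SK} P. St\v{r}eda and J. Ku\v{c}era, Phys. Rev. B {\bf 92}, 235152 (2015).
\bibitem{ET} P. Exner and M. Tater, Phys. Lett. A {\bf 382}, 283 (2018).
\bibitem{BET} M. Baradaran, P. Exner, and M. Tater, arXiv:2012.14344.
\bibitem{MKL} R. Mukhopadhyay, C. L. Kane, and T. C. Lubensky, Phys. Rev. B {\bf 63}, 081103 (2001).
\bibitem{Hsu} C.-H. Hsu, D. Loss, and J. Klinovaja, arXiv:2303.00759.
\bibitem{Thin} S. Molchanov and B. Vainberg, Commun. Math. Phys. {\bf 273}, 533 (2007); D. Grieser, Proc. London Math. Soc. {\bf 97}, 718 (2008).
\bibitem{Olshanii} M. Olshanii, Phys. Rev. Lett. {\bf 81}, 938 (1998).
\bibitem{Simon} B. Simon, Ann. Inst. Henri Poincar\'e A {\bf 38}, 295 (1983).
\end{thebibliography}

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary Materials}

We prove Eq.~(\ref{red}), the bounds on $\gamma$, and the reduction of the Chern number to $F_\tau$. The strategy is that of thin-network limits~\cite{Thin}, with closed transverse channels summed as in confinement-induced scattering~\cite{Olshanii}. No result of these papers is needed.

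Throughout, $\delta=0$, $\eps$ is small and $\kappa\ge\eps^{-3}$ is large. Constants $C,c>0$ and those in $O(\cdot)$ depend only on $\mu$ and $\varphi$. Inner products are antilinear in the first argument, and $\cH[\psi]$ means $\cH(\psi,\psi)$. The index of a Hermitian form is the largest dimension of a subspace on which it is negative.

We use one algebraic fact twice. If a form is nondegenerate on a subspace, completing the square splits it into its restriction to that subspace and a Schur complement. The indices and kernels of the two parts add. For a continuous nondegenerate family, so do the bundles of maximal negative subspaces.

\subsection*{I. Scaled Hamiltonian}

Bloch functions are labeled so that $(\psi_\up,\psi_\dn)$ acquires the factors $e^{i\pi k_x}(1,-1)$ under $x\to x+\pi$ and $e^{i\pi k_y}(-1,1)$ under $y\to y+\pi$. Put $(X,Y)=\kappa(x,y)$ and $L=\pi\kappa$, so that the cell is $|X|,|Y|\le L/2$. With $s_X=\kappa\sin(X/\kappa)$, $c_X=\cos(X/\kappa)$ and $\Lambda=(1-b^2)^{-1}$,
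\begin{equation}
\frac H{\kappa^2}=-\nabla^2+\begin{pmatrix}\Lambda s_Y^2&W\\W^*&\Lambda s_X^2\end{pmatrix},\qquad W=\eps c_Xc_Y+e^{i\varphi}\Lambda b\,s_Xs_Y .
\end{equation}
Let $q=n/\kappa=1+O(1/\kappa)$ and $E=1+q^2+z/\kappa$, with $|z|\le C\eps^2$. Let $\cH$ be the form of $H/\kappa^2-E$ at fixed $\bm k$, and $\cH_0$ the same form with $\eps=b=0$ and $E=2$.

Let $g$ be the Gaussian $\pi^{-1/4}e^{-X^2/2}$, cut off smoothly and evenly in $L/8\le|X|\le L/4$, and normalized. Since $|s_X^2-X^2|\le X^4/3\kappa^2$, the function $d=(-\partial^2+s^2-1)g$ has $\|d\|=O(\kappa^{-2})$. For wire functions $u=(u_\up(X),u_\dn(Y))$, with Bloch phases $e^{i\pi k_x}$ and $e^{i\pi k_y}$ respectively, define
\[
J_0u=\big(u_\up(X)g(Y),\ g(X)u_\dn(Y)\big),\qquad P=J_0^\dagger,\qquad Bu=c_Xc_Y\sigma_xJ_0u .
\]
We use the norms
\[
\|\psi\|_*^2=\|\psi\|_{H^1}^2+\|s_Y\psi_\up\|^2+\|s_X\psi_\dn\|^2,\qquad
\|u\|_\rho^2=\sum_\sigma\int\rho\,(|u_\sigma|^2+|u_\sigma'|^2),\qquad \rho=\frac1{1+s^2}+\frac1L .
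\]
Because $|s_X|\ge2|X|/\pi$, we have $\int\rho\le C$. Also $\|u\|^2\le L\|u\|_\rho^2$. Inserting the factor $(1+s^2)^{1/2}$ in the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle\psi,Bu\rangle|\le C\|\psi\|_*\|u\|_\rho,\qquad |\cH[\psi]-\cH_0[\psi]|\le C\eps\|\psi\|_*^2 .
\label{basic}
\end{equation}

By the harmonic approximation~\cite{Simon}, the two lowest eigenvalues of $-\partial^2+s^2$ on the cell tend to 1 and 3 as $\kappa\to\infty$. Dirichlet--Neumann bracketing makes this uniform in the Bloch phase. Since $\|d\|\to0$, the distance of $g$ from the ground eigenspace tends to zero, and the operator is at least $5/2$ on $g^\perp$. Therefore
\begin{equation}
\cH_0[\chi]\ge c\|\chi\|_*^2,\qquad\cH[\chi]\ge c\|\chi\|_*^2\qquad\text{for }\chi\in\ker P .
\label{coer}
\end{equation}
The Schur complement $\cS[u]=\min\{\cH[\psi]:P\psi=u\}$ thus has the same index and nullity as $\cH$, and an isomorphic negative bundle.

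\subsection*{II. Elimination of the transverse motion}

Define
\begin{gather*}
\cK[u]=\sum_\sigma\int|u_\sigma'|^2+(1-E)|u_\sigma|^2,\qquad
\Sigma[u]=\max_{\chi\in\ker P}\big(2{\rm Re}\langle\chi,Bu\rangle-\cH_0[\chi]\big),\\
\cW[u]=2{\rm Re}\big[\eps\langle u_\up,cg\rangle\langle cg,u_\dn\rangle+e^{i\varphi}\Lambda b\langle u_\up,sg\rangle\langle sg,u_\dn\rangle\big].
\end{gather*}
Here $\cW$ is the Raman term evaluated on $J_0u$, and $|\cW[u]|\le C\eps\|u\|_\rho^2$. By Eqs.~(\ref{basic}) and (\ref{coer}), $0\le\Sigma[u]\le C\|u\|_\rho^2$.

\medskip\noindent{\bf Lemma 1.} $\cS[u]=\cK[u]+\cW[u]-\eps^2\Sigma[u]+O(\eps^3)\|u\|_\rho^2$.

\medskip\noindent{\it Proof.} The $\Omega_2$ term grows along the wires, so it is not a local perturbation. We absorb it by dressing the transverse mode. With $r=s/(1+s^2)$, let $J=J_0+J_1$, where
\[
J_1f=-b\big(e^{i\varphi}r_Ys_Xg(X)f_\dn(Y),\ \ e^{-i\varphi}r_Xs_Yg(Y)f_\up(X)\big).
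\]
The antiperiodicity of $r$ supplies the signs in the Bloch conditions. Since $|r|,|r'|\le\rho^{1/2}$, we have $\|J_1f\|_{H^1}\le Cb\|f\|_\rho$. The operator $T=PJ_1$ obeys the same bound, so $1+T$ is invertible in the $\rho$-norm. Given $u$, put $f=(1+T)^{-1}u$. The functions $\psi$ with $P\psi=u$ are then $Jf+\chi$, with $\chi\in\ker P$.

For $f=(f_\up,0)$ write $\eta=(J_1f)_\dn$, so that
\begin{equation}
(1+s_X^2)\,\eta=-be^{-i\varphi}s_Xs_Yg(Y)f_\up .
\label{eta}
\end{equation}
Using this, $\Lambda(1-b^2)=1$ and $s_Xr_X=1-(1+s_X^2)^{-1}$, we find for every $\psi$
\begin{align}
\cH(\psi,Jf)&=\cK(P\psi,f)+\eps\langle\psi,Bf\rangle+\mathcal R(\psi,f),\label{id}\\
\mathcal R(\psi,f)&=\langle\nabla\psi_\dn,\nabla\eta\rangle-(\Lambda+E)\langle\psi_\dn,\eta\rangle
+\Big\langle\psi_\up,\ \eps c_Xc_Y\eta+\frac{\Lambda b^2s_Y^2g(Y)f_\up}{1+s_X^2}+d(Y)f_\up\Big\rangle .\label{rem}
\end{align}
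For $f=(0,f_\dn)$, exchange $X\leftrightarrow Y$ and $\up\leftrightarrow\dn$ and reverse $\varphi$. For general $f$, add the two cases. The last term in Eq.~(\ref{rem}) has norm $O(\kappa^{-3/2})\|f\|_\rho$, and so
\[
|\mathcal R(\psi,f)|\le C\eps^2\|\psi\|_{H^1}\|f\|_\rho .
\]
We apply Eq.~(\ref{id}) three times.

First take $\psi=\chi\in\ker P$. Minimizing $\cH[Jf+\chi]$ with the help of Eqs.~(\ref{basic}) and (\ref{coer}) gives
\[
\cS[u]=\cH[Jf]-\eps^2\Sigma[f]+O(\eps^3)\|f\|_\rho^2 .
\]

Next take $\psi=J_1f$. Transverse parity gives $\langle J_1f,Bf\rangle=0$, so $\cH(J_1f,Jf)=\cK(Tf,f)+O(\eps^4)\|f\|_\rho^2$.

Finally take $\psi=J_0h$, again with $f=(f_\up,0)$. In the last bracket of Eq.~(\ref{rem}), the first term vanishes by parity in $Y$. The other two are $O(b^2+1/\kappa)\|h\|_\rho\|f\|_\rho$. In the remaining terms $\psi_\dn=g(X)h_\dn(Y)$, and an integration by parts in $X$ turns them into
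\[
\cK(h,Tf)-\langle\psi_\dn,(s_X^2+\Lambda)\eta\rangle+\langle d(X)h_\dn,\eta\rangle .
\]
The last of these is $O(b\kappa^{-3/2})\|h\|_\rho\|f\|_\rho$. By Eq.~(\ref{eta}), the middle one is the $\Omega_2$ part of $\cW(h,f)$, up to $O(b^3)\|h\|_\rho\|f\|_\rho$. The $\Omega_1$ part of $\cW$ is $\eps\langle J_0h,Bf\rangle$. Adding both spin components and setting $h=f$,
\[
\cH(J_0f,Jf)=\cK[f]+\cK(f,Tf)+\cW[f]+O(\eps^3)\|f\|_\rho^2 .
\]

Since $\cK[Tf]=O(b^2)\|f\|_\rho^2$, the $\cK$ terms sum to $\cK[u]$ within the stated error. Replacing $f$ by $u$ in $\cW$ and $\eps^2\Sigma$ costs $O(\eps b)\|u\|_\rho^2$. \hfill$\square$

\subsection*{III. Reduction to four waves}

Let $\cK_0[u]=\sum_\sigma\int|u_\sigma'|^2-q^2|u_\sigma|^2$, so that $\cK[u]=\cK_0[u]-(z/\kappa)\|u\|^2$. Put $\xi=v_x/2$ on the $\up$ wire and $\xi=v_y/2$ on the $\dn$ wire. The allowed momenta are $p=q+(\xi+2j)/\kappa$ with $j\in\mathbb Z$. The resonant pair $p_\pm=\pm q+\xi/\kappa$ spans
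\[
e_c=\sqrt2\,e^{i\xi X/\kappa}\cos qX,\qquad e_s=\sqrt2\,e^{i\xi X/\kappa}\sin qX .
\]
We order the four resonant waves $e_i$ as in Eq.~(\ref{F}); they obey $\|e_i\|_\rho\le C$. Let $\cN$ be the span of all other plane waves. Let $F_\tau^0$ denote the matrix~(\ref{F}) with $M$ replaced by zero.

\medskip\noindent{\bf Lemma 2.} {\it Let $0\le\tau\le1$, and let $R$ be a Hermitian form with $|R[u]|\le C\eps^2\|u\|_\rho^2$. Then $\cK_0+\tau\cW+R$ is nondegenerate on $\cN$, with index $2n-2$. Its Schur complement, divided by $\pi$, is}
\begin{equation}
F_\tau^0+2aD\tau^2\eps^2\,{\rm diag}(1,0,0,1)+\pi^{-1}R(e_i,e_j)+O(\eps^3).
\label{four}
\end{equation}

\noindent{\it Proof.} On each wire the inverse of $\cK_0$ on $\cN$ is convolution with $G(X)=L^{-1}\sum_{p\ne p_\pm}e^{ipX}/(p^2-q^2)$. Use partial fractions and the Fourier series
\[
\sum_j\frac{e^{ij\theta}}{2j+\xi}=\frac\pi2\,\frac{e^{i\xi(\pi\,{\rm sgn}\,\theta-\theta)/2}}{\sin(\pi\xi/2)},\qquad0<|\theta|<2\pi .
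\]
For $|X|<L$ this gives
\begin{equation}
G(X)=-\frac{\sin q|X|}{2q}+\frac{i\sin qX}{q}\,\vartheta(X)+G_1(X),\qquad
\vartheta(X)=\frac12\cot\frac{\pi\xi}2-\frac{e^{i\xi X/\kappa}}{\pi\xi}.
\label{G}
\end{equation}
Here $G_1$ is a combination of the two waves $e^{ip_\pm X}$ with amplitudes $O(1/L)$. The poles of $\vartheta$ at $\xi=0$ cancel, so $|\vartheta|\le C$ and $|\vartheta'|\le C/\kappa$ for all $|\xi|\le1$. Thus $G$ and $G'$ are uniformly bounded, and $-G''$ is a delta function plus a uniformly bounded function.

A functional of unit norm with respect to $\|\cdot\|_\rho$ has the form $\langle h,f_0\rangle+\langle h',f_1\rangle$ with $\|\rho^{-1/2}f_i\|\le1$. In particular $\|f_i\|_{L^1}\le C$. The corresponding solution in $\cN$ is $u=G*f_0-G'*f_1$. It satisfies $|u|\le C$ and $|u'|\le C+|f_1|$, and hence $\|u\|_\rho\le C$. So $G$ is bounded from the dual space to the $\rho$-norm, uniformly in $\kappa$ and $\xi$.

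The perturbation $\tau\cW+R$ has norm $O(\eps)$. The Neumann series on $\cN$ therefore converges as the perturbation is switched on, and the index stays equal to that of $\cK_0$. That index is $n-1$ per wire, from the momenta $(-n+\xi+2j)/\kappa$ with $j=1,\dots,n-1$. The Schur complement is
\[
(\cK_0+\tau\cW+R)(e_i,e_j)-\tau^2\langle\cW e_i,G\,\cW e_j\rangle+O(\eps^3).
\]

It remains to evaluate these terms. Directly, $\cK_0(e_c,e_s)=-2\pi i\xi q$ and $\cK_0[e_c]=\cK_0[e_s]=\pi\xi^2/\kappa$. Up to $O(1/\kappa)$, Gaussian integration gives
\[
\langle g,e_c\rangle=\langle cg,e_c\rangle=\langle sg,e_s\rangle=\sqrt{\pi a},
\]
and the overlaps of opposite parity vanish. These values produce $\pi F_\tau^0$. In the second-order term, only the two $cc$ diagonal entries exceed $O(\eps^3)$. They equal $-\tau^2\eps^2\pi a\langle g,Gg\rangle$. The autocorrelation of the Gaussian is $e^{-X^2/4}$, and the term of Eq.~(\ref{G}) with $\vartheta$ is odd up to $O(|X|/\kappa)$. Hence
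\[
\langle g,Gg\rangle=-\int_0^\infty e^{-X^2/4}\sin X\,dX+O(1/\kappa)=-2D+O(1/\kappa),
\]
by the sine-transform formula for Dawson's integral. \hfill$\square$

\subsection*{IV. The constant $\gamma$}

By Lemma 1, $\cS$ has the form treated in Lemma 2, with $\tau=1$ and
\[
R[u]=-(z/\kappa)\|u\|^2-\eps^2\Sigma[u]+O(\eps^3)\|u\|_\rho^2 .
\]
The first term contributes $-z$ to Eq.~(\ref{four}). The form $\Sigma$ does not depend on $\eps$ and does not couple the two wires. We now find its limit as $\kappa\to\infty$.

Take $e=e_c$ or $e_s$ on the $\up$ wire, and any sequence of $\kappa\to\infty$ and quasimomenta. The maximizers $\chi$ have only a $\dn$ component, and $\|\chi\|_*\le C$. Along a subsequence $\chi$ converges weakly in $H^1_{\rm loc}$, and $(1+s_X^2)^{1/2}\chi$, extended by zero, converges weakly in $L^2(\mathbb R^2)$.

Test the equation for $\chi$ with smooth compactly supported functions, projected onto $\ker P$. This shows that the limit solves
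\[
(-\nabla^2+X^2-2)\chi=Q\,e_\infty(X)h_0(Y),\qquad Q\chi=\chi .
\]
Here $h_j$ are the normalized Hermite functions, $Q$ projects out $h_0(X)$, and $e_\infty=\sqrt2\cos X$ or $\sqrt2\sin X$. The operator is at least 1 on the range of $Q$, so the finite-energy solution is unique. By dominated convergence, $(1+s_X^2)^{-1/2}Be_i$ converges strongly in $L^2(\mathbb R^2)$. Hence $\Sigma(e_i,e)=\langle Be_i,\chi\rangle$ converges, uniformly in $\bm k$. We choose $\kappa_0$ so that the error is at most $\eps$.

Now expand in $h_j(X)$, using $\int h_je^{iX}dX=\sqrt{2\pi}\,i^jh_j(1)$ and
\[
I_j=\langle h_0,(-\partial^2+2j-1)^{-1}h_0\rangle=\int_0^\infty\frac{e^{-(2j-1)\theta}}{\sqrt{1+\theta}}\,d\theta .
\]
In the limit $\Sigma(e_c,e_s)$ vanishes by parity, and $\Sigma[e_c]$ and $\Sigma[e_s]$ are the sums of $4\pi h_j(1)^2I_j$ over even and odd $j\ge1$, respectively. The $\dn$ wire gives the same values. The diagonal entries of Eq.~(\ref{four}) are therefore $\eps^2\sigma_{c,s}-z+O(\eps^3)$, with
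\[
\sigma_c=2aD-4\sum_{j=2,4,\dots}h_j(1)^2I_j,\qquad\sigma_s=-4\sum_{j=1,3,\dots}h_j(1)^2I_j .
\]
Mehler's formula gives
\[
4\sum_{j\ge1}(-1)^jh_j(1)^2e^{-2j\theta}=a\Big[\frac{e^{1-\coth\theta}}{\sqrt{1-e^{-4\theta}}}-1\Big].
\]
Thus $\sigma_c-\sigma_s$ is the constant $\gamma$ of Eq.~(\ref{gamma}). Setting $z_0=\eps^2(\sigma_c+\sigma_s)/2$ and $z=z_0+t$ proves Eq.~(\ref{red}) and the level count stated with it.

To bound $\gamma$, put $\zeta=e^{-2\theta}$. The bracket in Eq.~(\ref{gamma}) becomes $1-(1-\zeta^2)^{-1/2}e^{-2\zeta/(1-\zeta)}$. It is positive, because
\[
-\tfrac12\ln(1-\zeta^2)\le\frac{\zeta^2}{2(1-\zeta^2)}<\frac{2\zeta}{1-\zeta}.
\]
It is also at most $2\zeta$. This is trivial for $\zeta\ge1/2$. For $\zeta<1/2$ it follows from $2\zeta/(1-\zeta)\le-\ln(1-2\zeta)$, which holds term by term in the power series. The integral in Eq.~(\ref{gamma}) therefore lies between 0 and 2. Jensen's inequality gives $1<2e^{-2/3}\le2D<2$. Hence $a<\gamma<4a$.

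\subsection*{V. The Chern number}

Set $z=z_0$. By Sec.~I, the bundle of filled bands is isomorphic to the negative bundle of $\cS$. Introduce the forms
\[
\cS_\tau[u]=\cK_0[u]+\tau\cW[u]+\frac1a\sum_\sigma\Big[(M-2aD\tau^2\eps^2)|\langle g,u_\sigma\rangle|^2-M|\langle sg,u_\sigma\rangle|^2\Big],
\]
which are continuous and periodic in $\bm k$. By Lemma 2, the Schur complement of $\cS_\tau$ is $\pi[F_\tau+O(\eps^3)]$. Since $F_\tau$ has no eigenvalue in $[-M/2,M/2]$ on $\partial\mathcal B$, the form $\cS_\tau$ is nondegenerate there.

Equation~(\ref{four}) is affine in $R$ up to its error term. Every form on the straight line from $\cS$ to $\cS_1$ therefore reduces to $\pi[F_1+O(\eps^3)]$ and is nondegenerate. So $\cS$ and $\cS_1$ have the same Chern number. The form $\cS_0$ is the direct sum of a form depending only on $k_x$ and one depending only on $k_y$, and its Chern number is zero.

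Now consider the Berry flux of the negative bundle of $\cS_\tau$ through $\partial\mathcal B$. Opposite sides cancel by periodicity, and the bottom contributes zero. The total flux is thus $2\pi$ times the Chern number of $\cS_1$.

On $\partial\mathcal B$ this bundle is the sum of the negative bundle on $\cN$ and that of the Schur complement. By Lemma 2 the first extends over all of $\mathcal B$, so it is trivial. The second deforms into the negative bundle of $F_\tau$, because the error $O(\eps^3)$ is smaller than $M/2$. The Chern number of the filled bands is therefore that of the two lower eigenvectors of $F_\tau$ over $\partial\mathcal B$, as used in the main text. This completes the proof of the Theorem.

\end{document}
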